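\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}

\title{Sublogarithmic Approximation Schemes\\from Asymptotic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
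\maketitle

\begin{abstract}
We study LOCAL approximation schemes for weighted packing and covering
problems. On general graphs, such schemes need $\Omega(\log n)$ rounds, and
even a constant ratio needs $\Omega(\log\Delta/\log\log\Delta)$ rounds.
We prove that finite asymptotic dimension alone removes both barriers.

On every class of finite asymptotic dimension, every local packing or covering
problem has a $(1\pm\eps)$-approximation in $O((\log\Delta)^\gamma)$ rounds,
for all fixed $\eps,\gamma>0$. Under finite Assouad--Nagata dimension, the
bound becomes $\poly(1/\eps)\cdot2^{O(\sqrt{\log\log\Delta})}$. This covers
every class that excludes an induced minor or a fat minor. A second algorithm
takes $O(\log\log\Delta)$ rounds on string graphs and on graphs without long
induced cycles. The latter case answers the independent set part of a question
of Konrad and Zamaraev.

The algorithms are randomized and need no geometric representation. Their
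output is always feasible, and the ratio holds in expectation. For linear
programs they can be made deterministic.
\end{abstract}

\section{Introduction}

A network may split into pieces of small diameter although its vertices have no
quick way to agree on the pieces. Finite asymptotic dimension is a guarantee of
this kind. Suitable pieces exist at every scale, but they may depend on the
whole graph. Does their existence alone make distributed optimization faster?
In particular, do the lower bounds for general graphs survive on dense classes
of finite asymptotic dimension, such as string graphs?

Maximum independent set and minimum dominating set show what is at stake.
Ghaffari, Kuhn, and Maus gave polylogarithmic approximation schemes for all
packing and covering integer programs \cite{GKM17}. Chang and Li reduced the
number of rounds to $O(\eps^{-1}\log^3(1/\eps)\log n)$ and proved that
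$\Omega(\eps^{-1}\log n)$ rounds are necessary \cite{CL23}. Kuhn, Moscibroda,
and Wattenhofer showed that a constant ratio for dominating set requires
$\Omega(\sqrt{\log n/\log\log n})$ rounds, and
$\Omega(\log\Delta/\log\log\Delta)$ rounds in terms of the maximum degree
\cite{KMW16}. Their bounds also hold for randomized algorithms and for linear
programs.

Faster schemes use specific structure. On planar graphs, $O(\log^*n)$ rounds
suffice \cite{CHW08}. For dominating set this extends to excluded minors
\cite{CHWW18} and to sublogarithmic expansion \cite{ASS19}. With randomization,
a constant number of rounds suffices on proper minor-closed classes
\cite{AS26}. These algorithms rely on the sparsity of contracted graphs.
Graphs of bounded growth may be dense, but they admit $O(\log^*n)$-round schemes
through maximal independent sets \cite{KNMW05,SW10}. Konrad and Zamaraev
obtained an $O(\log^*n)$-round scheme for independent set on chordal graphs by
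reconstructing the clique forest locally \cite{KZ22}. They asked how far such
results extend, in particular to graphs with longer induced cycles.

All these graph classes, with the possible exception of those given by an
expansion bound, have finite \textbf{asymptotic dimension}. Bonamy and
coauthors used this parameter to transfer a given constant-round approximation
from one class to another \cite{BGPW25,BDG26}. Wawrzyniak reduced the loss in
that transfer to an arbitrarily small additive term \cite{Waw26}. These
transfers need a source algorithm, and the target graph must resemble the
source class locally. They do not apply when only the dimension is known.

\paragraph{Our results.}
We show that the dimension is enough. Theorem~\ref{thm:A} gives a
$(1\pm\eps)$-approximation for every local packing or covering problem in
$O((\log\Delta)^\gamma)$ rounds, for any fixed $\gamma>0$, on every class of
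finite asymptotic dimension. When the control function is linear, it gives
$2^{O(\sqrt{\log\log\Delta})}$ rounds. Theorem~\ref{thm:B} gives
$O(\log\log\Delta)$ rounds on hereditary classes that embed
quasi-isometrically into minor-free graphs. These include string graphs and
graphs with no induced cycle longer than a fixed $\ell$. We know of no earlier
sublogarithmic scheme for independent set on string graphs, or on the latter
classes when $\ell\ge4$.

The algorithms maintain a cover of the graph by sets of small radius. Each set
pays the local optimum of a buffer around it. Suppose the total payment is $M$
times the global optimum. The procedure \textsc{Refine} replaces $M$ by roughly
$M^{2/R}$ in $O(R^2)$ steps, at the price of a thinner buffer. The dimension is
what allows us to repeat it. After each call, an almost optimal cover at the
next smaller scale still fits inside the buffers. That cover is used only in
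the analysis. Once $M$ is small, \textsc{Carve} produces a decomposition with
negligible waste. For Theorem~\ref{thm:B}, the procedure \textsc{Widen}
restores the buffer between calls to \textsc{Refine}.

Several ingredients are known. The two nested loops in \textsc{Refine} follow
Kuhn and Wattenhofer \cite{KW05}. Trading distance for repeated sparsification
is familiar from ruling sets \cite{BKP14}. The use of a colouring that is never
computed comes from \cite{BGPW25,BDG26}. \textsc{Carve} is a form of ball
carving \cite{GKM17}. Its analysis averages over buffer widths, as in
\cite{Bak94,Waw26}.

\section{Model and definitions}\label{sec:model}

Graphs are finite and simple, and $G=(V,E)$. We write $N^t[A]$ for the set of
vertices at distance at most $t$ from $A$. The distance to the empty set is
infinite. The \textbf{diameter} of a set is measured in $G$. The
\textbf{$t$-components} of $A$ are the components of the graph on $A$ that
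joins vertices at distance at most $t$ in $G$. Logarithms are binary, and
$\poly(\cdot)$ denotes a polynomial with absolute coefficients.

\subsection{The local model}

We work in the randomized LOCAL model. Rounds are synchronous, and neither
messages nor local computations are restricted. Vertices have distinct
identifiers, which break all ties, and private random choices. They know a
bound $\Delta\ge4$ on the maximum degree. Any upper bound on $n=|V|$ will do.

\subsection{Problems and valuations}

\begin{definition}\label{def:problem}
Fix an integer $\rho\ge1$. Each vertex $v$ has a weight $w_v\ge0$ and a variable
$x_v$, which ranges over a compact subset of $[0,\infty)$ containing $0$. Each
vertex $u$ has a closed constraint that depends only on the input and the
variables in $N^\rho[u]$. We assume that the instance is feasible.
In a \textbf{covering problem}, increasing variables preserves every
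constraint, and we minimize $\sum_vw_vx_v$. In a \textbf{packing problem},
decreasing variables preserves every constraint, and we maximize
$\sum_vw_vx_v$.
\end{definition}

Allowing several variables or constraints at a vertex changes nothing below.
Thus weighted independent set, dominating set, vertex cover, matching, their
distance versions, and their linear relaxations are all included. We assume
that subproblems can be solved exactly, which holds for finite domains and for
rational linear programs. We access a problem only through the following
object.

\begin{definition}\label{def:valuation}
Let $r\ge1$ be an integer. A function $\mu$ from subsets of $V$ to $[0,\infty)$
is an \textbf{$r$-local valuation} if the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $\mu$ is monotone and subadditive, and $\mu(\varnothing)=0$.
\item $\mu(A\cup B)=\mu(A)+\mu(B)$ whenever $\dist(A,B)>r$.
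\item $\mu(A)$ can be computed from $G[N^r[A]]$ and its input.
\end{enumerate}
\end{definition}

For a covering problem, let $\mu(A)$ be the least weight of an assignment that
satisfies the constraints at the vertices of $A$. For a packing problem, let
$\mu(A)$ be the largest weight of a feasible assignment that vanishes outside
$A$. In both cases $\mu(V)$ is the optimum.

\begin{fact}
These functions are $2\rho$-local valuations.
\end{fact}
\begin{proof}
For covering, subadditivity follows by taking coordinatewise maxima. Only
variables in $N^\rho[A]$ affect the constraints in $A$. This gives (c). It also
gives (b), because $N^\rho[A]$ and $N^\rho[B]$ are disjoint when
$\dist(A,B)>2\rho$. For packing, subadditivity follows by setting variables to
zero. Only constraints in $N^\rho[A]$ see variables of $A$, which gives (c).
If $\dist(A,B)>2\rho$, no constraint sees both sets, so solutions on $A$ and
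$B$ can be combined. Monotonicity is immediate in both cases.
\end{proof}

\begin{definition}\label{def:decomposition}
An \textbf{$(\eps,D)$-decomposition} for $\mu$ consists of a random set $C$ and
random \textbf{waste sets} $(Z_v)_{v\in V}$ that together cover $V$. Every
$r$-component of $C$ has diameter at most $D$, and
\[
 \E\sum_v\mu(Z_v)\le\eps\,\mu(V).
\]
It is computed in $T$ rounds if, after $T$ rounds, each $v$ knows whether
$v\in C$ and knows the set $Z_v\subseteq N^T[v]$.
\end{definition}

\begin{lemma}\label{lem:solve}
If an $(\eps,D)$-decomposition for the valuation of a problem can be computed in
$T$ rounds, then a feasible solution can be computed in $O(T+D+r)$ rounds. Its
expected weight is at most $(1+\eps)\mu(V)$ for covering and at least
$(1-\eps)\mu(V)$ for packing.
\end{lemma}
\begin{proof}
For covering, solve every $r$-component of $C$ and every $Z_v$ optimally, and
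take the coordinatewise maximum. The weight is at most
$\mu(C)+\sum_v\mu(Z_v)$. For packing, solve every $r$-component of $C$
optimally and combine the solutions. The weight is
$\mu(C)\ge\mu(V)-\sum_v\mu(Z_v)$.
\end{proof}

\subsection{The geometry of the graph}

\begin{definition}\label{def:control}
Fix an integer $d\ge0$ and a nondecreasing integer function $f$ with
$f(s)\ge s$. An \textbf{$s$-colouring} of $A\subseteq V$ uses $d+1$ colours, so
that every $s$-component of every colour class has diameter at most $f(s)$.
These components are its \textbf{parts}. A class has
\textbf{$d$-dimensional control function} $f$ if, for each of its graphs, $V$
has an $s$-colouring for every $s\ge1$.
\end{definition}

A class has finite asymptotic dimension if such $d$ and $f$ exist. It has finite
\textbf{Assouad--Nagata dimension} if $f$ can be chosen linear. An
$s$-colouring of $V$ restricts to an $s$-colouring of any subset. A vertex that
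knows $G[N^{f(s)}[A]]$ can therefore find an $s$-colouring of $A$ by exhaustive
search. We never require different vertices to find compatible colourings.

\begin{fact}\label{fact:parts}
For $t\ge0$, the parts $P$ of a $(2t+r)$-colouring of $A$ satisfy
\[
 \sum_P\mu(N^t[P])\le(d+1)\,\mu(N^t[A]).
\]
\end{fact}
\begin{proof}
For parts of one colour, the sets $N^t[P]$ are at pairwise distance greater
than $r$ and lie in $N^t[A]$. Apply Definition~\ref{def:valuation}(b) to each
colour.
\end{proof}

\begin{definition}
A \textbf{cover} is a family $\cS=(S_v)_{v\in V}$ of possibly empty sets with
union $V$, where $v$ knows $S_v$. It has \textbf{radius} $b$ if
$S_v\subseteq N^b[v]$ for all $v$. Its cost with \textbf{buffer} $t$ is
\[
 \cost_t(\cS)=\sum_v\mu(N^t[S_v]).
\]
\end{definition}

\begin{fact}\label{fact:trivial}
The cover $S_v=\{v\}$ satisfies $\cost_t(\cS)\le\Delta^{2t+r+1}\mu(V)$.
\end{fact}
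\begin{proof}
Greedily colour $V$ with $\Delta^{2t+r+1}$ colours so that vertices of the same
colour are at distance greater than $2t+r$. Each colour contributes at most
$\mu(V)$.
\end{proof}

From now on, $G$ belongs to a class with $d$-dimensional control function $f$,
the valuation $\mu$ is $r$-local, and $0<\eps\le1$. We put $h=r+f(r)$. The round
bounds in the lemmas are checked in Appendix~\ref{app:rounds}.

\section{The algorithm \textsc{Refine} and its guarantee}\label{sec:refine}

\subsection{Parameters}

The procedure receives a cover that is cheap with a buffer $s$ and returns a
much cheaper cover with a smaller buffer $t$.

\begin{definition}\label{def:phi}
For an integer $t\ge1$, define
\[
 t'=t+f(2t+r),\qquad s=\varphi(t)=t'+f(2t'+r).
\]
For a real $M\ge1$ and an integer $R\ge1$, define $K=\lceil M^{1/R}\rceil$.
\end{definition}

\subsection{\textsc{Refine}}

Each vertex $v$ first splits $S_v$ into the parts of a $(2t+r)$-colouring. We
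call them the \textbf{pieces} owned by $v$. Pieces with different owners count
as different, even if they are equal as sets. For a family $\cA$ of pieces, put
\[
 a(\cA)=\sum_{Q\in\cA}\mu(N^t[Q]),\qquad
 \mu_t(\cA)=\mu\Bigl(\bigcup_{Q\in\cA}N^t[Q]\Bigr).
\]
Thus $a$ is additive, while $\mu_t$ is monotone and subadditive. A vertex $v$
\textbf{can take} a piece $Q$ if $N^t[Q]\subseteq N^s[S_v]$. A piece is
\textbf{open} until some vertex takes it.

\begin{algorithm}[H]
\caption{\textsc{Refine}$(\cS,t,M,R)$.}
\begin{algorithmic}[1]
\State Split the sets of $\cS$ into pieces.
\For{stages $i=0,\ldots,R$, with price $\lambda_i=K^{i-R}$}
 \State Each $v$ lets its list $\cA_v$ consist of all open pieces it can take.
 \For{steps $j=0,\ldots,R$, with probability $p_j=K^{j-R}$}
  \State Each $v$ removes from $\cA_v$ the pieces that are no longer open.
  \State It trims $\cA_v$ to an inclusion-maximal subfamily with
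   $\mu_t(\cA_v)\le\lambda_i\,a(\cA_v)$.\label{line:trim}
  \State Independently with probability $p_j$, it takes all pieces of $\cA_v$.
 \EndFor
\EndFor
\State Let $S'_v$ be the union of the pieces taken by $v$ and the open pieces
 owned by $v$.
\end{algorithmic}
\end{algorithm}

The empty family satisfies the inequality in line~\ref{line:trim}, so trimming
is always possible. Every piece ends in some $S'_v$, so $\cS'=(S'_v)$ is a
cover. If $\cS$ has radius $b$, then $\cS'$ has radius $b+s$.

\subsection{Total cost}

We first show that some cheap assignment of all pieces is available to the
algorithm. This is the reason for the larger input buffer.

\begin{lemma}\label{lem:bundles}
The pieces can be partitioned into families $\cB_1,\ldots,\cB_z$ such that
$\sum_y\mu_t(\cB_y)\le(d+1)\mu(V)$ and, for each $y$, one vertex can take all
pieces of $\cB_y$.
\end{lemma}
\begin{proof}
Fix a $(2t'+r)$-colouring of $V$ with parts $P_1,\ldots,P_z$. Put each piece
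into a family $\cB_y$ such that the piece meets $P_y$. Pieces have diameter at
most $f(2t+r)$. Hence $N^t[Q]\subseteq N^{t'}[P_y]$ for all $Q\in\cB_y$, and
Fact~\ref{fact:parts} gives the cost bound. Since $\cS$ is a cover, some $S_v$
meets $P_y$. The diameter of $P_y$ is at most $f(2t'+r)$, so
$N^{t'}[P_y]\subseteq N^s[S_v]$.
\end{proof}

Let $\cU_i$ be the family of open pieces at the start of stage $i$. Let
$\cU_{R+1}$ be the family of open pieces at the end.

\begin{lemma}\label{lem:open}
For $0\le i\le R$ and every outcome of the random choices,
\[
 \lambda_i\,a(\cU_{i+1})\le(R+1)(d+1)\,\mu(V).
\]
\end{lemma}
\begin{proof}
Fix a family $\cB_y$ and a vertex $v$ that can take all its pieces. Every piece
of $\cB_y\cap\cU_{i+1}$ is on the list of $v$ at the start of stage $i$. It
stays open throughout the stage, although $p_R=1$. It was therefore removed
from that list by trimming, in one of the $R+1$ steps.

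Let $\cB$ consist of the pieces of $\cB_y\cap\cU_{i+1}$ trimmed in one fixed
step, and let $\cA_v$ be the list just after that trimming. If
$\cB\ne\varnothing$ and $\mu_t(\cB)\le\lambda_i a(\cB)$, then subadditivity
gives $\mu_t(\cA_v\cup\cB)\le\lambda_i a(\cA_v\cup\cB)$. This contradicts
maximality. Hence $\lambda_i a(\cB)\le\mu_t(\cB)\le\mu_t(\cB_y)$. Sum over the
steps and over $y$, and apply Lemma~\ref{lem:bundles}.
\end{proof}

We charge $\mu_t(\cA_v)$ whenever $v$ takes a list $\cA_v$.

\begin{lemma}\label{lem:stage}
Conditioned on the earlier stages, the expected charge in stage $i$ is at most
\[
 \cost_s(\cS)/M+RK\lambda_i\,a(\cU_i).
\]
\end{lemma}
\begin{proof}
Every list of $v$ satisfies $\mu_t(\cA_v)\le\mu(N^s[S_v])$. Since $p_0\le1/M$,
step $0$ contributes at most $\cost_s(\cS)/M$.

For $Q\in\cU_i$, let $n_j(Q)$ be the number of lists that contain $Q$ after
trimming in step $j$. Lists only shrink during a stage. Thus
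$n_j(Q)\le n_{j-1}(Q)$, and $n_j(Q)=0$ if $Q$ was taken in step $j-1$.
Condition on everything before the random choices of step $j-1$, and write
$m=n_{j-1}(Q)$. Then
\[
 \E\bigl[p_j\,n_j(Q)\bigr]\le Kp_{j-1}m(1-p_{j-1})^m
 \le Kp_{j-1}m\exp(-p_{j-1}m)\le K.
\]
By line~\ref{line:trim}, the expected charge in a step $j\ge1$ is at most
\[
 \lambda_i\sum_{Q\in\cU_i}\mu(N^t[Q])\,\E\bigl[p_j\,n_j(Q)\bigr]
 \le K\lambda_i\,a(\cU_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:refine}
On a cover $\cS$ of radius $b$, \textsc{Refine} takes $O(R^2(b+s))$ rounds. It
returns a cover $\cS'$ of radius $b+s$ with
\[
 \E\cost_t(\cS')\le16(d+1)R^3M^{2/R}\bigl(\mu(V)+\cost_s(\cS)/M\bigr).
\]
\end{lemma}
\begin{proof}
By subadditivity, $\cost_t(\cS')$ is at most the total charge plus
$a(\cU_{R+1})$. Fact~\ref{fact:parts}, applied to each $S_v$, gives
$\lambda_0a(\cU_0)\le(d+1)\cost_s(\cS)/M$. For $1\le i\le R$,
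Lemma~\ref{lem:open} gives
\[
 \lambda_ia(\cU_i)=K\lambda_{i-1}a(\cU_i)\le2RK(d+1)\mu(V).
\]
Since $\lambda_R=1$, it also gives $a(\cU_{R+1})\le2R(d+1)\mu(V)$. Summing
Lemma~\ref{lem:stage} over the stages, we obtain
\[
 \E\cost_t(\cS')\le
 \bigl(R+1+(d+1)RK\bigr)\frac{\cost_s(\cS)}M
 +(d+1)(2R^3K^2+2R)\,\mu(V).
\]
Both coefficients are at most $4(d+1)R^3K^2$, and $K\le2M^{1/R}$.
\end{proof}

\section{Analysis of \textsc{Carve}}\label{sec:carve}

We now turn a cover of cost about $M\mu(V)$ into a decomposition. The number of
rounds may depend polynomially on $M$. The required buffer must not depend on
$M$, because $f$ may grow arbitrarily fast.

\subsection{Crowded vertices}

Vertices that are close to many sets of the cover can be put into waste sets at
a small cost.

\begin{lemma}\label{lem:crowded}
Let $\cS$ have radius $b$, let $\sigma,\Lambda\ge1$ be integers, and let
$0<p\le1$. Let $X$ be the set of vertices that lie in $N^\sigma[S_v]$ for more
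than $\Lambda$ indices $v$. In $O(b+\sigma+h)$ rounds, one can compute $X$ and
sets $Z_v$ that cover $N^r[X]$, with
\[
 \E\sum_v\mu(Z_v)\le p\cost_{\sigma+h}(\cS)+\frac{2(d+1)}{p^2\Lambda}\,\mu(V).
\]
\end{lemma}
\begin{proof}
Mark each $v$ independently with probability $p$. A marked vertex sets
$Z_v=N^{\sigma+h}[S_v]$, which accounts for the first term. Let $U$ be the part
of $N^r[X]$ outside all these sets. An unmarked vertex sets $Z_v=S_v\cap U$.
Together the sets cover $N^r[X]$.

Fix an $r$-colouring of $V$. For a part $P$, let $m(P)$ be the number of indices
$v$ with $\dist(P,S_v)\le\sigma+r$. By subadditivity,
\[
 \sum_v\mu(S_v\cap U)\le\sum_{P:\,P\cap U\ne\varnothing}m(P)\,\mu(P).
\]
Only a part that meets $N^r[X]$ can meet $U$, and such a part has
$m(P)>\Lambda$. Each of the $m(P)$ indices satisfies
$P\subseteq N^{\sigma+h}[S_v]$. Thus $P$ meets $U$ with probability at most
$(1-p)^{m(P)}$. For $m>\Lambda$, we have
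$m(1-p)^m\le m\exp(-pm)\le2/(p^2\Lambda)$. Finally,
$\sum_P\mu(P)\le(d+1)\mu(V)$ by Fact~\ref{fact:parts}.
\end{proof}

\subsection{Sets with a cheap boundary}

\begin{definition}\label{def:carve}
Define
\[
 L=\lceil16(d+1)/\eps\rceil,\qquad D=f((2L+1)r)+2Lr,\qquad
 \sigma=D+r,\qquad t_*=2\sigma+h.
\]
For $A\subseteq W\subseteq V$, put $\partial_WA=(N^r[A]\cap W)\setminus A$.
The set $A$ is \textbf{good in $W$} if its $r$-components have diameter at most
$D$ and $\mu(\partial_WA)\le\frac\eps4\mu(A)$.
\end{definition}

The empty set is good. By Definition~\ref{def:valuation}, a union of good sets
at pairwise distance greater than $r$ is good. We write $D(\eps)$ and
$t_*(\eps)$ when the accuracy matters.

\begin{lemma}\label{lem:good}
Every $W\subseteq V$ contains a family of nonempty good sets of diameter at most
$D$, at pairwise distance greater than $r$, whose values sum to at least
$\mu(W)/(2(d+1))$.
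\end{lemma}
\begin{proof}
Take a $(2L+1)r$-colouring of $W$. Choose a colour whose parts $P$ satisfy
$\sum_P\mu(P)\ge\mu(W)/(d+1)$. Put $P_i=N^{ir}[P]\cap W$ for $0\le i\le L$.
The sets $P_L$ have diameter at most $D$ and are at pairwise distance greater
than $r$. In particular, $\sum_P\mu(P_L)\le\mu(W)$.

Discard the parts with $\mu(P)<\mu(P_L)/(2(d+1))$. Their values sum to at most
$\mu(W)/(2(d+1))$. For a remaining part, consider the shells
$P_{i+1}\setminus P_i$ with $0\le i<L$. Two shells whose indices have the same
parity are at distance greater than $r$. The values of all shells thus sum to
at most $2\mu(P_L)$. Hence some $i$ satisfies
\[
 \mu(\partial_WP_i)\le\mu(P_{i+1}\setminus P_i)
 \le\frac{2\mu(P_L)}L\le\frac{4(d+1)}L\,\mu(P)\le\frac\eps4\,\mu(P_i).
\]
Take one such set $P_i$ for each remaining part.
\end{proof}

\subsection{\textsc{Carve}}

For $M\ge1$, the procedure uses
\[
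 p=\frac1{\lceil4M/\eps\rceil},\qquad
 \Lambda=\Bigl\lceil\frac{8(d+1)}{\eps p^2}\Bigr\rceil,\qquad
 T=\Bigl\lceil6(d+1)\Lambda\ln\frac{4(d+1)\Lambda}\eps\Bigr\rceil.
\]

\begin{algorithm}[H]
\caption{\textsc{Carve}$(\cS,M,\eps)$.}
\begin{algorithmic}[1]
\State Apply Lemma~\ref{lem:crowded} with $2\sigma$, $\Lambda$, and $p$ to get
 $X$ and $(Z_v)$.\label{line:crowd}
\State Set $W\gets V\setminus N^r[X]$ and $C\gets\varnothing$.
\For{$T$ phases}
 \State Each vertex becomes active independently with probability $1/\Lambda$.
 \State For active $v$, let $Y_v=N^\sigma[S_v]\setminus
  \bigcup_{u\ne v\text{ active}}N^\sigma[S_u]$.
 \State Each active $v$ picks a set $C_v$ of maximum value that is good in $W$
  and has $N^r[C_v]\subseteq Y_v$.
 \State Add each $C_v$ to $C$ and each $\partial_WC_v$ to $Z_v$. Then remove
  all sets $N^r[C_v]$ from $W$.
\EndFor
\State Each $v$ adds $S_v\cap W$ to $Z_v$.\label{line:last}
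\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:carve}
On a cover of radius $b$, \textsc{Carve} takes $\poly(d,M,1/\eps)(b+t_*)$
rounds. The sets $C$ and $(Z_v)$ cover $V$, the $r$-components of $C$ have
diameter at most $D$, and
\[
 \E\sum_v\mu(Z_v)\le\frac\eps4\bigl(3\mu(V)+\cost_{t_*}(\cS)/M\bigr).
\]
\end{lemma}
\begin{proof}
Every vertex outside the final set $W$ lies in $C$ or in a waste set.
Line~\ref{line:last} covers the rest. In one phase, the sets $Y_v$ are disjoint,
so the sets $C_v$ are at pairwise distance greater than $r$. They are also at
distance greater than $r$ from the new set $W$, and hence from all sets chosen
later. This proves the diameter bound. It also shows that the boundaries added
in all phases have total value at most $\frac\eps4\mu(C)\le\frac\eps4\mu(V)$.
Line~\ref{line:crowd} contributes at most
$\frac\eps4(\cost_{t_*}(\cS)/M+\mu(V))$ in expectation. It remains to bound
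line~\ref{line:last}.

Condition on the start of a phase, and take the family given by
Lemma~\ref{lem:good} for the current $W$. Let $A$ be one of its sets. Choose
$x\in A$ and $v$ with $x\in S_v$. Then
$N^r[A]\subseteq N^\sigma[x]\subseteq N^\sigma[S_v]$. If $N^\sigma[S_u]$ meets
$N^r[A]$, then $x\in N^{2\sigma}[S_u]$. Since $x\notin X$, there are at most
$\Lambda$ such indices $u$, including $v$. With probability at least
$\Lambda^{-1}(1-\Lambda^{-1})^{\Lambda-1}\ge1/(3\Lambda)$, only $v$ is active
among them. In that case $N^r[A]\subseteq Y_v$.

For an active $v$, the union of all sets $A$ of the family with
$N^r[A]\subseteq Y_v$ is a candidate for $C_v$. Therefore
\[
 \E\sum_v\mu(C_v)\ge\frac{\mu(W)}{6(d+1)\Lambda}.
\]
By the separation noted above, the phase decreases $\mu(W)$ by at least
$\sum_v\mu(C_v)$. The final set $W$ thus satisfies
\[
 \E\mu(W)\le\exp\Bigl(-\frac T{6(d+1)\Lambda}\Bigr)\mu(V)
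 \le\frac{\eps\,\mu(V)}{4(d+1)\Lambda}.
\]
Take an $r$-colouring of this $W$. Each part avoids $X$ and has diameter at most
$f(r)\le2\sigma$, so it meets at most $\Lambda$ sets $S_v$. Subadditivity and
Fact~\ref{fact:parts} give $\sum_v\mu(S_v\cap W)\le(d+1)\Lambda\mu(W)$.
Line~\ref{line:last} therefore contributes at most $\frac\eps4\mu(V)$ in
expectation.
\end{proof}

\section{Analysis of \textsc{Widen}}\label{sec:widen}

Each call to \textsc{Refine} shrinks the buffer, which limits the number of
calls. Under an additional assumption, we can enlarge the buffer while raising
$M$ only to a constant power.

\subsection{Assumptions and bags}

\begin{definition}\label{def:coarse}
A class $\cC$ is \textbf{coarsely minor-free} if there are integers
$m,\kappa_0\ge1$ with the following property. Every $G\in\cC$ has a map $\pi$
from $V(G)$ to the vertices of a $K_m$-minor-free graph $H$ such that, for all
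$x,y$,
\[
 \dist_H(\pi x,\pi y)\le\kappa_0\dist_G(x,y)+\kappa_0,\qquad
 \dist_G(x,y)\le\kappa_0\dist_H(\pi x,\pi y)+\kappa_0.
\]
\end{definition}

In this section, $\cC$ is coarsely minor-free and \textbf{hereditary}, that is,
closed under induced subgraphs. The algorithm knows neither $H$ nor $\pi$.

We use two known facts about $K_m$-minor-free graphs. First, they have a
$2$-dimensional control function \cite{BBE24}. Pulling back a
$(\kappa_0s+\kappa_0)$-colouring along $\pi$ shows that $\cC$ has one too.
Second, their weak colouring numbers are bounded \cite{HOQ17}. That is, for
every $\ell$ there is $\omega=\omega(m,\ell)$ such that $H$ has a linear order
with the following property. Each vertex is joined to at most $\omega$ vertices
$y$ by a walk of length at most $\ell$ on which $y$ is the least vertex.

Given a linearly ordered partition of $V$ into \textbf{bags}, call a bag $B'$
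\textbf{$\ell$-reachable} from a bag $B$ if some walk in $G$ of length at most
$\ell$ from $B$ to $B'$ meets no bag smaller than $B'$.

\begin{lemma}\label{lem:bags}
There is $\kappa=\kappa(\cC,r)$ such that, for every $\ell\ge1$, there is
$\omega=\omega(\cC,r,\ell)$ with the following property. Every $G\in\cC$ has an
ordered partition into bags of diameter at most $\kappa$ in which at most
$\omega$ bags are $\ell$-reachable from any bag. Moreover,
$\sum_B\mu(B)\le\omega\mu(V)$ for every $r$-local valuation $\mu$.
\end{lemma}
\begin{proof}
Put $\kappa_1=\kappa_0r+\kappa_0$, and order $H$ as above for walks of length
$3\kappa_1\ell$. As in the neighbourhood covers of \cite{GKS17}, let $g(x)$ be
the least vertex of $N_H^{\kappa_1}[\pi x]$. The bags are the nonempty fibres of
$g$, ordered as in $H$. Their diameter is at most
$\kappa=2\kappa_0\kappa_1+\kappa_0$.

If $\dist_G(x,y)\le r$, there is a walk from $g(x)$ to $g(y)$ through $\pi x$
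and $\pi y$ that has length at most $3\kappa_1$ and stays in
$N_H^{\kappa_1}[\pi x]\cup N_H^{\kappa_1}[\pi y]$. None of its vertices is
smaller than $\min\{g(x),g(y)\}$. Concatenating such walks along a walk in $G$
proves the reachability bound.

The same observation shows that each bag is within distance $r$ of fewer than
$\omega$ smaller bags. We can therefore colour the bags with $\omega$ colours so
that bags of the same colour are at distance greater than $r$. Each colour
contributes at most $\mu(V)$.
\end{proof}

\subsection{Enlarging the buffer}

Put $e=h+2\kappa+1$, and let $s\ge2e+\kappa$. Given a cover $(T_v)$, consider
the following \textbf{joining rule}. Each vertex $u$ picks $x(u)\in N^e[u]$
that maximizes $\mu(N^{s-\kappa}[x(u)])$. It then joins an index $v$ with
$x(u)\in T_v$. Let $S'_v$ be the set of vertices that join $v$.

\begin{lemma}\label{lem:join}
Suppose that every vertex lies in at most $\Lambda$ of the sets $N^s[T_v]$.
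Let $t=s+h+1$, and take $\omega$ from Lemma~\ref{lem:bags} with $\ell=3s$. Then
\[
 \cost_t(\cS')\le2\omega^4\Lambda\,\mu(V).
\]
\end{lemma}
\begin{proof}
Fix the bags of Lemma~\ref{lem:bags}. Below, reachable means $3s$-reachable.
Note that $t=s+e-2\kappa$. For a bag $B$, let $\nu(B)$ be the value of the union
of all bags from which $B$ is reachable. By subadditivity,
\begin{equation}\label{eq:nu}
 \sum_B\nu(B)\le\omega\sum_B\mu(B)\le\omega^2\mu(V).
\end{equation}

For each $v$ and each $y\in N^t[S'_v]$, fix a shortest path to $y$ from a
nearest vertex of $S'_v$. Let $Y_{v,B}$ consist of those $y$ for which $B$ is
the least bag met by this path. Then $\mu(Y_{v,B})\le\nu(B)$ and
$\cost_t(\cS')\le\sum_{v,B}\mu(Y_{v,B})$. We show that every pair $(v,B)$ with
$Y_{v,B}\ne\varnothing$ has one of two types.
\begin{enumerate}[label=(\Roman*),nosep]
\item Some bag reachable from $B$ is contained in $N^s[T_v]$.
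\item $B$ is reachable from a bag $B'\subseteq N^s[T_v]$ with
 $\mu(Y_{v,B})\le\omega\nu(B')$.
\end{enumerate}

Choose $y\in Y_{v,B}$ and a vertex $z\in B$ on its path so that $\dist(z,y)$ is
maximum. Let $u\in S'_v$ be the start of that path, and write $x=x(u)\in T_v$.
By this choice,
\begin{equation}\label{eq:ball}
 Y_{v,B}\subseteq N^{\dist(z,y)+\kappa}[z],\qquad
 \dist(u,z)+\dist(z,y)\le t.
\end{equation}
If $\dist(u,z)\le e$, then $\dist(x,z)\le2e\le s-\kappa$. In this case
$B\subseteq N^s[T_v]$, and the pair has type (I).

Otherwise, let $x'$ be the vertex of the path at distance $e$ from $u$. By
\eqref{eq:ball}, every vertex of $Y_{v,B}$ is within distance
$t-e+\kappa=s-\kappa$ of $x'$. The joining rule gives
\[
 \mu(Y_{v,B})\le\mu(N^{s-\kappa}[x'])\le\mu(N^{s-\kappa}[x]).
\]
Group the vertices of $N^{s-\kappa}[x]$ by the least bag met by a fixed shortest
path from $x$. These bags are reachable from the bag of $x$, so there are at
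most $\omega$ groups. The group of a bag $B'$ has value at most $\nu(B')$.
Hence some bag $B'$ contains a vertex $z'\in N^{s-\kappa}[x]$ and satisfies
$\mu(Y_{v,B})\le\omega\nu(B')$.

Walk from $z$ back to $u$ along the fixed path, and then along shortest paths to
$x$ and to $z'$. The length is at most $t+e+s-\kappa\le3s$. The portion from $u$
onward stays in $N^{s-\kappa}[x]$, so all bags it meets lie in $N^s[T_v]$. This
includes $B'$. If the least bag of the whole walk meets that portion, the pair
has type (I). Otherwise the least bag meets the path from $z$ to $u$, and so it
equals $B$. Then $B$ is reachable from $B'$, and the pair has type (II).

Each bag $B$ occurs in at most $\omega\Lambda$ pairs of type (I), each
contributing at most $\nu(B)$. Each bag $B'$ witnesses at most $\omega\Lambda$
pairs of type (II), each contributing at most $\omega\nu(B')$. The total is at
most $2\omega^2\Lambda\sum_B\nu(B)$, and \eqref{eq:nu} completes the proof.
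\end{proof}

\subsection{\textsc{Widen}}

The joining rule needs a bound on the overlap at every vertex. We obtain it by
deleting the crowded vertices. This is where we use heredity.

\begin{algorithm}[H]
\caption{\textsc{Widen}$(\cS,s,M)$, for an integer $M$.}
\begin{algorithmic}[1]
\State Apply Lemma~\ref{lem:crowded} with $\sigma=s$, $p=M^{-2}$, and
 $\Lambda=2(d+1)M^5$ to get $X$ and $(Z_v)$.
\State Set $G'=G-X$ and $\mu'(A)=\mu(A\setminus N_G^r[X])$.
\State Each $v$ finds a $(2s+r)$-colouring of $S_v\setminus X$ in $G'$ and sends
 each part to one vertex of that part.
\State Let $T_v$ be the union of the parts received by $v$.
\State Apply the joining rule to $(T_v)$ in $(G',\mu')$, and return the
 resulting cover $\cS'$ of $G'$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:widen}
Let $s\ge2e+\kappa$ and $M\ge4(d+1)^2\omega^4$, with $\omega$ as in
Lemma~\ref{lem:join}. On a cover of radius $b$, \textsc{Widen} takes
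$O(b+f(2s+r))$ rounds. Its output has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $G'\in\cC$, and $\mu'$ is an $r$-local valuation on $G'$.
\item The sets $Z_v$ cover $N_G^r[X]$, and
 $\E\sum_v\mu(Z_v)\le\cost_{s+h}(\cS)/M^2+\mu(V)/M$.
\item In $(G',\mu')$, the cover $\cS'$ has radius $f(2s+r)+e$ and satisfies
 $\cost_{s+h+1}(\cS')\le M^6\mu(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex outside $N_G^r[X]$ has the same $r$-ball in $G$ and in $G'$. Thus
$\mu'$ inherits all properties in Definition~\ref{def:valuation}, once each
vertex records whether it lies in $N_G^r[X]$. This proves (a), and (b) is
Lemma~\ref{lem:crowded}.

A vertex of $G'$ is within distance $s$ of at most $\Lambda$ sets $S_v$. For
each of them, it is within $G'$-distance $s$ of at most one part of each colour.
It therefore lies in at most $(d+1)\Lambda$ sets $N^s_{G'}[T_v]$.
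Lemma~\ref{lem:join} bounds the cost by
$4(d+1)^2\omega^4M^5\mu(V)\le M^6\mu(V)$. The cover $(T_v)$ has radius
$f(2s+r)$ in $G'$, and the joining rule adds at most $e$.
\end{proof}

\section{Main results and proofs}\label{sec:main}

\begin{theorem}\label{thm:A}
Let $\cC$ have a $d$-dimensional control function $f$. For every $r$-local
valuation on a graph of $\cC$, an $(\eps,D(\eps))$-decomposition can be computed
within the following numbers of rounds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $O((\log\Delta)^\gamma)$ for every $\gamma>0$, where the hidden constant
 depends only on $d,f,r,\eps,\gamma$.
\item $\poly(c,d,r,1/\eps)\cdot2^{O(\sqrt{\log c\cdot\log\log\Delta})}$ if
 $f(s)=cs$ for an integer $c\ge2$. Here all hidden constants are absolute.
\end{enumerate}
Every local packing or covering problem has a $(1\pm\eps)$-approximation in
expectation within the same bounds, with $r=2\rho$.
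\end{theorem}
\begin{proof}
Fix an integer $k\ge1$. Put $t_k=t_*(\eps)$ and $t_i=\varphi(t_{i+1})$ for
$i=k-1,\ldots,0$. Define
\[
 M_0=\Delta^{2t_0+r+1},\quad
 R=\max\{4,\lceil2(\log M_0)^{1/k}\rceil\},\quad
 J=32(d+1)R^3,\quad M_{i+1}=JM_i^{2/R}.
\]
Let $\cS_0$ be the cover by singletons. Obtain $\cS_{i+1}$ by running
\textsc{Refine}$(\cS_i,t_{i+1},M_i,R)$. By Fact~\ref{fact:trivial},
Lemma~\ref{lem:refine}, and induction,
\[
 \E\cost_{t_i}(\cS_i)\le M_i\,\mu(V)\qquad(0\le i\le k).
\]
Since $2/R\le1/2$, we have
\[
 \log M_k\le(2/R)^k\log M_0+2\log J\le1+2\log J.
\]
Thus $M_k\le2J^2$. Since $\varphi(t)\ge2t$, all covers have radius at most
$2t_0$. Now run \textsc{Carve}$(\cS_k,2J^2,\eps)$. By Lemma~\ref{lem:carve},
the result is an $(\eps,D(\eps))$-decomposition. The total number of rounds is
\begin{equation}\label{eq:time}
 \poly(d,k,R,1/\eps)\cdot t_0.
\end{equation}

For (a), treat $k$ as a constant. Then $t_0$ is constant and
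$R=O((\log\Delta)^{1/k})$. The polynomial in \eqref{eq:time} has an absolute
degree, so it suffices to choose $k$ large in terms of $\gamma$.

For (b), we have $t_*=O(c(d+1)r/\eps)$ and $\varphi(t)\le16c^2t\le c^6t$ for
$t\ge r$. Hence $t_0\le c^{6k}t_*$. Since $\log M_0\le4t_0\log\Delta$, it
follows that $R=O(c^6t_*(\log\Delta)^{1/k})$. Choose
$k=\lceil\sqrt{\log\log\Delta/\log c}\,\rceil$. Then $c^{k-1}$ and
$(\log\Delta)^{1/k}$ are both at most $2^{\sqrt{\log c\cdot\log\log\Delta}}$,
and \eqref{eq:time} gives the bound. The last assertion follows from
Lemma~\ref{lem:solve}.
\end{proof}

\begin{theorem}\label{thm:B}
Let $\cC$ be hereditary and coarsely minor-free. For every $r$-local valuation
on a graph of $\cC$, an $(\eps,D(\eps/2))$-decomposition can be computed in
$O(\log\log\Delta)$ rounds. The hidden constant depends only on $\cC,r,\eps$.
Every local packing or covering problem has a $(1\pm\eps)$-approximation in
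expectation within the same bound.
\end{theorem}
\begin{proof}
Write $\mu_0$ for the value of the whole input graph. Define the constants
\[
 t=\max\{t_*(\eps/2),\,2e+\kappa+h\},\qquad q=\varphi(t)-t,\qquad R=8\cdot6^q.
\]
Let $M_*$ be a constant that is at least $8q/\eps$ and at least
$(32(d+1)R^3)^4$. We also take it large enough for Lemma~\ref{lem:widen} with
every $s$ from $t-h$ to $\varphi(t)-h$.

We maintain an induced subgraph, a valuation on it of total value at most
$\mu_0$, and a cover of constant radius with $\E\cost_t\le M\mu_0$. Initially,
we use the singletons and the least $M$ of the form $2^{2^j}$ with
$M\ge\max\{M_*,\Delta^{2t+r+1}\}$. Then $j=O(\log\log\Delta)$.

While $M\ge M_*$, perform the following iteration. For $i=0,\ldots,q-1$, call
\textsc{Widen} with $s=t+i-h$ and parameter $M^{6^i}$. By Lemma~\ref{lem:widen}
and induction, each call creates expected waste at most $2\mu_0/M$, and the last
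cover satisfies $\cost_{\varphi(t)}\le M^{6^q}\mu_0$. Next call \textsc{Refine}
with parameters $t$, $M^{6^q}$, and $R$. By Lemma~\ref{lem:refine}, its output
satisfies
\[
 \E\cost_t\le32(d+1)R^3M^{1/4}\mu_0\le M^{1/2}\mu_0.
\]
Replace $M$ by $M^{1/2}$. \textsc{Widen} resets the radius to a constant, and
\textsc{Refine} adds $\varphi(t)$. The invariant is therefore preserved, and each
iteration takes a constant number of rounds.

There are at most $j$ iterations. The values of $M$ used in them are at least
$M_*$, and consecutive values differ by a factor of at least two. Their total
expected waste is thus at most $4q\mu_0/M_*\le\eps\mu_0/2$. Finally, run
\textsc{Carve} with parameter $M_*$ and accuracy $\eps/2$. This takes a constant
number of rounds and adds expected waste at most $\eps\mu_0/2$.

It remains to return to the input graph. Call a vertex \textbf{live} until it
falls into one of the sets $N^r[X]$ used by \textsc{Widen}. At any time, the
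current value of a set is the original value of its live part. Intersect every
output set with the vertices that were live in the instance for which it was
computed. The waste bounds then hold for the original valuation. The sets still
cover all vertices, since a vertex enters a waste set when it stops being live.
A live vertex keeps its entire original $r$-ball. Hence each $r$-component of
the live part of $C$ in the input graph lies in an $r$-component of $C$ in the
final graph, and has diameter at most $D(\eps/2)$. Lemma~\ref{lem:solve}
completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Dense graph classes}

\begin{corollary}\label{cor:classes}
For fixed $\eps$, every local packing or covering problem has a randomized
$(1\pm\eps)$-approximation within the following numbers of rounds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $O(\log\log\Delta)$ on string graphs, and on graphs with no induced cycle
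 longer than a fixed $\ell$.
\item $2^{O(\sqrt{\log\log\Delta})}$ on graphs that exclude a fixed graph as an
 induced minor, or as a fat minor of fixed fatness.
\item $O((\log\Delta)^\gamma)$, for every $\gamma>0$, on intersection graphs of
 balls or of spheres in a fixed Euclidean space.
\end{enumerate}
\end{corollary}
\begin{proof}
Both classes in (a) are hereditary. String graphs are uniformly quasi-isometric
to planar graphs \cite{Dav25}. A connected graph with no induced cycle longer
than $\ell$ has a tree on the same vertices that preserves all distances up to
an additive error $O(\ell)$ \cite{CD00}. Thus Theorem~\ref{thm:B} applies.

For every graph $H$ and every $\delta$, the graphs with no $\delta$-fat $H$
minor have finite Assouad--Nagata dimension \cite[Theorem~1]{Wal26}. A $3$-fat
$H$ minor yields an induced $H$ minor. Hence (b) follows from
Theorem~\ref{thm:A}(b). The classes in (c) have finite asymptotic dimension
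\cite{DN22,DGHM25}, so Theorem~\ref{thm:A}(a) applies.
\end{proof}

\subsection{Linear programs and low-diameter decompositions}

\begin{corollary}
For local packing and covering linear programs with rational data, the bounds of
Theorems~\ref{thm:A} and~\ref{thm:B} are achieved deterministically.
\end{corollary}
\begin{proof}
We use the averaging principle of Kuhn \cite{Kuh05}. Each output variable
depends on finitely many binary random choices, with rational probabilities,
within the round bound of its vertex. The vertex computes its expected output by
enumeration. The expected vector is feasible by convexity, and its weight is the
expected weight of the randomized solution.
\end{proof}

The decomposition is also useful on its own. Take $r=1$, and let $\mu$ be a sum
of nonnegative vertex weights. Under finite Assouad--Nagata dimension,
Theorem~\ref{thm:A}(b) deletes an expected $\eps$ fraction of the weight and
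leaves components of weak diameter $O(1/\eps)$.

\section{Comparison and limitations}\label{sec:limits}

Table~\ref{tab:comparison} compares the bounds for approximation schemes at a
fixed accuracy. Since $\Delta$ can be replaced by $n$, each new bound lies below
both general lower bounds of \cite{KMW16}, taking $\gamma<1/2$ in the last row.

\begin{table}[ht]
\centering
\caption{Rounds for approximation schemes that handle all packing and covering
problems. The earlier bound is the one for general graphs \cite{CL23}.}
\label{tab:comparison}
\begin{tabular}{@{}lcc@{}}
\toprule
Class & Earlier bound & This paper\\
\midrule
String graphs & $O(\log n)$ & $O(\log\log\Delta)$\\
No induced cycle longer than $\ell$ & $O(\log n)$ & $O(\log\log\Delta)$\\
Excluded induced or fat minor & $O(\log n)$ & $2^{O(\sqrt{\log\log\Delta})}$\\
Finite Assouad--Nagata dimension & $O(\log n)$ & $2^{O(\sqrt{\log\log\Delta})}$\\
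Finite asymptotic dimension & $O(\log n)$ & $O((\log\Delta)^\gamma)$\\
\bottomrule
\end{tabular}
\end{table}

We prove no matching lower bounds. Our guarantees for integer problems hold in
expectation, whereas those of \cite{CL23} hold with high probability. On planar
graphs, graphs of bounded growth, and chordal graphs, the specialized algorithms
cited in the introduction remain faster for the problems they treat. In
particular, Corollary~\ref{cor:classes}(a) gives a sublogarithmic scheme for
independent set in the presence of longer induced cycles, but it does not reach
the deterministic $O(\log^*n)$ bound of \cite{KZ22} for chordal graphs. Vertex
colouring, the other problem studied there, is outside our framework.

The algorithms use large messages and exact local optimization. The constant in
Theorem~\ref{thm:B} grows quickly as $\eps$ decreases, while the dependence in
Theorem~\ref{thm:A}(b) is polynomial.

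We leave two questions. Can the buffer be restored on every class of finite
asymptotic dimension? Can the integer problems be approximated
deterministically in $o(\log n)$ rounds on all such classes?

\appendix
\section{Round bounds}\label{app:rounds}

All parameters are fixed before execution. They use only finitely many values of
$f$. Suppose that a cover has radius $b$ and that the current procedure uses
buffers of width at most $s\ge r$. Every set handled by a vertex $v$ then lies in
$N^{b+s}[v]$. Two vertices whose sets interact are at distance $O(b+s)$. Thus in
$O(b+s)$ rounds, $v$ can learn the sets and the latest random choices of all such
vertices, together with the input needed to evaluate $\mu$.

In \textsc{Refine}, we have $f(2t+r)\le s$, so this information also suffices to
split $S_v$ into pieces. There are $(R+1)^2$ steps, and each needs one exchange.
Lemma~\ref{lem:crowded} needs a constant number of exchanges with buffer
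$\sigma+h$. \textsc{Carve} needs one further exchange for each of its
$T=\poly(d,M,1/\eps)$ phases, with buffer at most $t_*$. In \textsc{Widen}, the
colouring and the joining rule need a constant number of exchanges at distance
$O(b+f(2s+r))$. Trimming lists, finding colourings, and choosing good sets are
finite local searches.

The colouring in Lemma~\ref{lem:bundles}, the sets in Lemma~\ref{lem:good}, and
the bags in Lemma~\ref{lem:bags} are never computed.

\begin{thebibliography}{KNMW05}
\small
\bibitem[AS26]{AS26} S.~Amiri and S.~Siebertz.
\emph{Almost optimal constant-round approximation of dominating set in graph
classes with excluded minors}. arXiv:2610.09618, 2026.

\bibitem[ASS19]{ASS19} S.~A.~Amiri, S.~Schmid, and S.~Siebertz.
\emph{Distributed dominating set approximations beyond planar graphs}.
ACM Transactions on Algorithms, 15(3), 2019.

\bibitem[Bak94]{Bak94} B.~S.~Baker.
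\emph{Approximation algorithms for NP-complete problems on planar graphs}.
Journal of the ACM, 41(1), 153--180, 1994.

\bibitem[BBE$^+$24]{BBE24} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland,
C.-H.~Liu, F.~Pirot, and A.~Scott.
\emph{Asymptotic dimension of minor-closed families and Assouad--Nagata
dimension of surfaces}. Journal of the European Mathematical Society, 26,
3739--3791, 2024.

\bibitem[BDG$^+$26]{BDG26} M.~Bonamy, A.~Das, C.~Gavoille, T.~Picavet,
J.~Suomela, and A.~Wesolek.
\emph{Meta-theorems for cuttable distributed problems}.
PODC 2026. arXiv:2605.19157.

\bibitem[BGPW25]{BGPW25} M.~Bonamy, C.~Gavoille, T.~Picavet, and A.~Wesolek.
\emph{Local constant approximation for dominating set on graphs excluding large
minors}. PODC 2025. arXiv:2504.01091.

\bibitem[BKP14]{BKP14} T.~Bisht, K.~Kothapalli, and S.~V.~Pemmaraju.
\emph{Brief announcement: Super-fast $t$-ruling sets}. PODC 2014.

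\bibitem[CD00]{CD00} V.~Chepoi and F.~Dragan.
\emph{A note on distance approximating trees in graphs}.
European Journal of Combinatorics, 21(6), 761--766, 2000.

\bibitem[CHW08]{CHW08} A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak.
\emph{Fast distributed approximations in planar graphs}. DISC 2008.

\bibitem[CHWW18]{CHWW18} A.~Czygrinow, M.~Ha\'n\'ckowiak, W.~Wawrzyniak, and
M.~Witkowski. \emph{Distributed approximation algorithms for the minimum
dominating set in $K_h$-minor-free graphs}. ISAAC 2018.

\bibitem[CL23]{CL23} Y.-J.~Chang and Z.~Li.
\emph{The complexity of distributed approximation of packing and covering
integer linear programs}. PODC 2023. arXiv:2305.01324.

\bibitem[Dav25]{Dav25} J.~Davies.
\emph{String graphs are quasi-isometric to planar graphs}.
arXiv:2510.19602, 2025.

\bibitem[DGHM25]{DGHM25} J.~Davies, A.~Georgakopoulos, M.~Hatzel, and
R.~McCarty. \emph{Strongly sublinear separators and bounded asymptotic
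dimension for sphere intersection graphs}. arXiv:2504.00932, 2025.

\bibitem[DN22]{DN22} Z.~Dvo\v{r}\'ak and S.~Norin.
\emph{Asymptotic dimension of intersection graphs}. arXiv:2202.07293, 2022.

\bibitem[GKM17]{GKM17} M.~Ghaffari, F.~Kuhn, and Y.~Maus.
\emph{On the complexity of local distributed graph problems}. STOC 2017.

\bibitem[GKS17]{GKS17} M.~Grohe, S.~Kreutzer, and S.~Siebertz.
\emph{Deciding first-order properties of nowhere dense graphs}.
Journal of the ACM, 64(3), 2017.

\bibitem[HOQ$^+$17]{HOQ17} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz,
R.~Rabinovich, and S.~Siebertz.
\emph{On the generalised colouring numbers of graphs that exclude a fixed
minor}. European Journal of Combinatorics, 66, 129--144, 2017.

\bibitem[KMW16]{KMW16} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
\emph{Local computation: Lower and upper bounds}.
Journal of the ACM, 63(2), 2016.

\bibitem[KNMW05]{KNMW05} F.~Kuhn, T.~Nieberg, T.~Moscibroda, and
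R.~Wattenhofer. \emph{Local approximation schemes for ad hoc and sensor
networks}. DIALM-POMC 2005.

\bibitem[Kuh05]{Kuh05} F.~Kuhn.
\emph{The price of locality: Exploring the complexity of distributed
coordination primitives}. PhD thesis, ETH Z\"urich, 2005.

\bibitem[KW05]{KW05} F.~Kuhn and R.~Wattenhofer.
\emph{Constant-time distributed dominating set approximation}.
Distributed Computing, 17(4), 303--310, 2005.

\bibitem[KZ22]{KZ22} C.~Konrad and V.~Zamaraev.
\emph{Distributed minimum vertex coloring and maximum independent set in chordal
graphs}. Theoretical Computer Science, 922, 2022. arXiv:1805.04544.

\bibitem[SW10]{SW10} J.~Schneider and R.~Wattenhofer.
\emph{An optimal maximal independent set algorithm for bounded-independence
graphs}. Distributed Computing, 22, 349--361, 2010.

\bibitem[Wal26]{Wal26} B.~Walczak.
\emph{On the coarse Hadwiger conjecture and Scott's conjecture}.
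arXiv:2612.40211, 2026.

\bibitem[Waw26]{Waw26} W.~Wawrzyniak.
\emph{Almost lossless transfer for cuttable distributed problems}.
arXiv:2610.15596, 2026.
\end{thebibliography}
\end{document}
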